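# Word problems of groups on one stack and $n$ blind counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the word problem of a finitely generated group is accepted by a pushdown automaton with $n$ blind counters if and only if the group is virtually $F_k\times\mathbb Z^l$ with $l\le n$. This is a common generalisation of the theorems of Elder–Kambites–Ostheimer and Muller–Schupp. We also show that the counters cannot be replaced by nilpotent registers: automata over a fixed direct power of the Heisenberg group accept every recursively enumerable language. This answers a question of Yuyama in the negative.

## 1. Introduction

For a group $G$, a *$G$-automaton* is a finite nondeterministic automaton whose edges are labelled by pairs $(g,x)$, where $g\in G$ and $x$ is a letter or the empty word $\varepsilon$. It accepts $w$ if some path from the initial state to a terminal state has label $(1,w)$. The *word problem* $\mathrm{WP}(H)$ of a finitely generated group $H$ is the set of words in the generators that represent $1$.

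Call $G$ *rigid* if, for every finitely generated $H$, the language $\mathrm{WP}(H)$ is accepted by a $G$-automaton exactly when a finite-index subgroup of $H$ embeds in $G$. The embedding condition is always sufficient [EO]. Kambites [K] proved that it characterises acceptance by deterministic $G$-automata, and asked for which registers nondeterminism adds no further word problems.

### Previous results

* Elder, Kambites and Ostheimer [EKO] proved that virtually abelian groups are rigid. In particular, $n$ blind counters accept $\mathrm{WP}(H)$ if and only if $H$ is virtually $\mathbb Z^l$ with $l\le n$.
* Virtually free groups are rigid, by Muller–Schupp [MS] and Dunwoody [D].
* Rigidity does not pass to direct products: $(F_2\times F_2)$-automata accept all recursively enumerable languages [MiS].
* Yuyama [Y] reproved the theorem of [EKO] without Gromov's polynomial growth theorem. He asked [Y, Question 2] whether, for arbitrary $G$, acceptance of $\mathrm{WP}(H)$ forces a subgroup of $G$ to map onto a finite-index subgroup of $H$.
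* Other counter models again give exactly the virtually abelian groups [HOT, RT].

To my knowledge, no classification was known for a stack combined with counters.

### New results

**Theorem A.** *Let $H$ be a finitely generated group and $n\ge0$. The following are equivalent.*

1. *$\mathrm{WP}(H)$ is accepted by an $(F_2\times\mathbb Z^n)$-automaton.*
2. *$\mathrm{WP}(H)$ is accepted by a pushdown automaton with $n$ blind counters whose final value must lie in a prescribed set $\Omega\subseteq\mathbb Z^n$. The set $\Omega$ may be arbitrary.*
3. *$H$ has a finite-index subgroup isomorphic to $F_k\times\mathbb Z^l$, with $k\ge 0$ and $l\le n$.*

**Corollary B.** *Every group that is virtually the direct product of a free group and an abelian group is rigid.*

The main theorems of [EKO] are the case where the free factor is trivial. It also follows that a finite direct product of free groups is rigid if and only if at most one factor is non-abelian.

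Let $\mathbf H$ be the integer Heisenberg group.

**Theorem C.** *There is an integer $d$ such that $\mathbf H^d$-automata accept exactly the recursively enumerable languages.*

So a class-two nilpotent register accepts $\mathrm{WP}(F_2)$, and even some unsolvable word problems. Every quotient of a subgroup of $\mathbf H^d$ is nilpotent, so Yuyama's question has a negative answer.

### Method and quoted results

For Theorem A, we extract from a grammar a finitely generated normal subgroup $Z$ of $H$ whose centraliser has finite index (§§2–3). If $H/Z$ were not virtually free, the stack would have to match certain loops in the input with other copies of the same loops. A stack reverses order, and three loops of very different sizes, repeated cyclically, make such a matching impossible (§4). The rank bound is proved in §5, and Theorem C in §6.

Viewing derivation trees as triangulations comes from [MS]. Exchanging parts of a computation without changing the counters comes from [MiS]. Monoids of repeatable loops and Neumann's lemma are used for finite automata in [Y].

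Besides standard facts on context-free grammars, we use the following.

* **Parikh's theorem** [P]. The image of a context-free language under a morphism to $\mathbb Z^n$ is a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_s$.
* **Neumann's lemma** [N]. No group is a finite union of cosets of subgroups of infinite index.
* **Bottleneck criterion.** Let $Q$ be a finitely generated group. Suppose there is $R$ such that, for every geodesic in its Cayley graph and every vertex $o$ on it, every path joining the ends of the geodesic meets the $R$-ball about $o$. Then the graph is quasi-isometric to a tree [Man, Theorem 4.6], and so $Q$ is virtually free (see [A]).
* **Finite index** [EKO, §2]. A finitely generated register group and its finite-index subgroups accept the same languages.
* **Universal Diophantine equation** [Mat, Chapters 4–5]. For each $s$ there is an integer polynomial $U$ such that every recursively enumerable subset of $\mathbb N^s$ equals $\{x:\exists y\in\mathbb N^t,\ U(e,x,y)=0\}$ for some $e\in\mathbb N$.

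## 2. Stable pumps

Let $X$ be a finite symmetric generating set of $H$. An *$n$-system* consists of

* a context-free language $L\subseteq E^*$;
* a morphism $\xi:E^*\to X^*$ sending each letter to a letter or to $\varepsilon$;
* a morphism $c:E^*\to\mathbb Z^n$ and a set $\Omega\subseteq\mathbb Z^n$.

It accepts $\{\xi(w):w\in L,\ c(w)\in\Omega\}$.

A machine as in Theorem A(2) gives an $n$-system. Take $E$ to be its set of transitions and $L$ the set of runs that accept when the counters are ignored. The same construction applies to an $(F\times\mathbb Z^n)$-automaton with $F$ free of finite rank, because $\mathrm{WP}(F)$ is context-free.

Acceptance of the word problem by an $n$-system passes to finitely generated subgroups, and in particular does not depend on the generators. Indeed, represent each new generator $y$ by a word $w_y\in X^*$. Use the context-free language of words $v_1y_1\cdots v_sy_sv_{s+1}$ with
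$$v_1\cdots v_{s+1}\in L,\qquad \xi(v_i)=w_{y_i}\ (i\le s),\qquad \xi(v_{s+1})=\varepsilon.$$
The new letters have weight zero and form the new input.

**Throughout §§2–4, fix an $n$-system accepting $\mathrm{WP}(H)$.** Fix a grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$, with $m$ nonterminals.

### Trees and pumps

In a *tree*, each node is labelled by a nonterminal. A node either has two children or is a leaf carrying a letter of $E$, in accordance with the rules. Applying $\xi$ and $c$ to the leaf word of a tree $t$ gives its *input* and its *weight* $c(t)$. Its *value* $h(t)\in H$ is the element represented by the input. A tree is *accepting* if its root is the start symbol and its weight is in $\Omega$. Accepting trees have value $1$.

A *context* is a tree with one unexpanded leaf, the *hole*. A context $\mu$ has a weight $c(\mu)$, and a left and a right input, with values $\ell(\mu)$ and $r(\mu)$. It acts bijectively on $H$ by
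$$\mu\cdot y=\ell(\mu)\,y\,r(\mu).$$
We write $\mu\nu$ for the result of putting $\nu$ in the hole of $\mu$.

An *$A$-pump* is a context whose root and hole are both labelled $A$. The $A$-pumps form a monoid. For an $A$-pump $\pi$, let $M(\pi)$ be the set of $A$-pumps $\mu$ such that
$$c(\mu)+c(\mu')=Nc(\pi)\quad\text{for some $A$-pump $\mu'$ and some }N\ge1.$$
This is a monoid containing $\pi$. For $A$-pumps $\mu,\nu$, the definition gives
$$c(\mu)+c(\nu)\in c(M(\pi))\ \Longrightarrow\ \mu,\nu\in M(\pi).\tag{1}$$

**Lemma 1.** *There are only finitely many monoids $M(\pi)$.*

*Proof.* Let $\Sigma_A\subseteq\mathbb Z^n$ be the monoid of weights of $A$-pumps. Write $s\preceq s'$ if $Ns'-s\in\Sigma_A$ for some $N\ge1$. This relation is transitive, and $M(\pi)=\{\mu:c(\mu)\preceq c(\pi)\}$.

By Parikh's theorem, $\Sigma_A$ is a finite union of sets $b+\sum_j\mathbb Np_j$. Using one of them, write $c(\pi)=b+\sum_{j\in J}k_jp_j$ with all $k_j\ge1$. Put $s=b+\sum_{j\in J}p_j$. Then $2c(\pi)-s\in\Sigma_A$, and $Ns-c(\pi)\in\Sigma_A$ for large $N$. Hence $M(\pi)=\{\mu:c(\mu)\preceq s\}$. There are finitely many possible pairs $(A,s)$. ∎

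Call an $A$-pump $\pi$ *stable at $y\in H$* if $\rho\cdot y=y$ for every $A$-pump $\rho$ whose weight is $Nc(\pi)$ for some $N\ge1$. Call it *stable* if it is stable at some $y$.

Positive powers of stable pumps are stable. So are rotations. Suppose $\pi=\alpha\beta$ is stable at $y$, and the hole of $\alpha$ is labelled $B$. If a $B$-pump $\rho$ has weight $Nc(\pi)$, then $\alpha\rho\beta\cdot y=y=\alpha\beta\cdot y$. Cancelling $\alpha$ shows that $\beta\alpha$ is stable at $\beta\cdot y$.

**Lemma 2.** *For every nonempty $W\in\mathrm{WP}(H)$ there is a stable pump whose left and right inputs are cyclic conjugates of $W^a$ and $W^b$, where $a,b\ge0$ and $a+b\ge1$.*

*Proof.* Consider the directed cycle of length $|W|$ labelled $W$. Refine the grammar in the usual way, with nonterminals $(A,i,j)$, so that the input below such a node labels a walk from $i$ to $j$ in the cycle. Since $W$ represents $1$, the value of that node depends only on $(i,j)$. Both inputs of a refined pump are cyclic conjugates of powers of $W$, so refined pumps act trivially on $H$.

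We use the deletion argument from the proof of Parikh's theorem. Let $q$ be the number of refined nonterminals. In a refined tree of height at least $q(q+1)$, choose a subtree of exactly that height. Some branch of it has $q+2$ nodes with the same label. These bound $q+1$ pumps, which are disjoint if their holes are omitted. Mark one node for each label occurring in the whole tree. One of the pumps has no marked node except possibly its hole, and we delete it. This preserves the root label and the set of labels that occur. Repeating, we reach a tree of bounded size by deleting pumps from a fixed finite list.

Apply this to accepting trees with inputs $W,W^2,W^3,\dots$. Some pump $\pi$ with nonempty input is deleted an unbounded number of times. Let $(A,i,j)$ be its label, and let $y$ be the value determined by $(i,j)$.

Given $N$, take a tree from which $\pi$ is deleted at least $N$ times. Reinsert all the deleted pumps into the final small tree, finishing with $N$ consecutive copies of $\pi$. This is possible because no label has disappeared. The total weight is restored, so we obtain an accepting tree $\alpha\pi^Nt$ with $h(t)=y$.

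Now forget the refinement. If $\rho$ is any $A$-pump of weight $Nc(\pi)$, then $\alpha\rho t$ is also accepting. Both trees have value $1$, so $\rho\cdot y=\pi^N\cdot y=y$. ∎

## 3. A virtually central subgroup

The map $\mu\mapsto[\mu]=(\ell(\mu),r(\mu)^{-1},c(\mu))$ is a morphism from the $A$-pumps to $H\times H\times\mathbb Z^n$. This group acts on $H$ by $(u,v,c)\cdot y=uyv^{-1}$, extending the action of pumps.

Let $\Gamma(\pi)$ be the subgroup generated by the $[\mu]$ with $\mu\in M(\pi)$. By Lemma 1, the family
$$\mathcal G=\{\Gamma(\pi):\pi\text{ stable}\}$$
is finite.

**Lemma 3.** *If $\pi$ is stable at $y$ and $(u,v,0)\in\Gamma(\pi)$, then $uyv^{-1}=y$. In particular, $u=1$ if and only if $v=1$.*

*Proof.* Put $M=M(\pi)$. Let $\mu,\nu\in M$ have equal weight, and choose $\mu'$ with $c(\mu)+c(\mu')=Nc(\pi)$. Then $\mu'\mu\cdot y=y=\mu'\nu\cdot y$, so $\mu\cdot y=\nu\cdot y$.

It follows that elements of $M$ of equal weight act identically on the set $O=M\cdot y$. In particular, the actions of elements of $M$ on $O$ commute. Since $\pi$ fixes $y$, it acts trivially on $O$. We have $\mu'\in M$, and $\mu\mu'$ acts on $O$ as $\pi^N$ does. So each $\mu\in M$ permutes $O$.

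Thus $\Gamma(\pi)$ acts on $O$ through an abelian group. An element of weight zero acts as some $[\mu][\nu]^{-1}$ with $\mu,\nu\in M$ of equal weight, and hence acts trivially. ∎

For $\Gamma\in\mathcal G$, let $U_1(\Gamma)$ and $U_2(\Gamma)$ be its two projections to $H$. Put
$$P_1(\Gamma)=\{u:(u,1,c)\in\Gamma\text{ for some }c\},\qquad P_2(\Gamma)=\{v:(1,v,c)\in\Gamma\text{ for some }c\}.$$
By Lemma 3, an element $(u,1,c)\in\Gamma$ is determined by $c$. Its commutator with any element of $\Gamma$ has the form $(u',1,0)$, and so is trivial. The same holds on the other side. Therefore
$$P_i(\Gamma)\text{ is finitely generated abelian and is centralised by }U_i(\Gamma).\tag{2}$$

### Drawing a pump

The *spine* of a pump is the branch from its root to its hole. Draw the left and right inputs as two paths in the Cayley graph of $H$, with arbitrary starting vertices. We call these paths the two *sides*. Positions along a side are called *times*.

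Each off-spine node occupies an interval of times on one side. If its initial and terminal vertices are $p$ and $q$, its value is $p^{-1}q$.

Each spine node has a time and a vertex on each side, namely the place where the input above the node meets the input below it. Going down the spine, left times weakly increase and right times weakly decrease. If an off-spine node is the child of a spine node, both ends of its interval are times of spine nodes.

Write $C(D)$ for the centraliser of $D$ in $H$.

**Lemma 4.** *There is a finite set $\mathcal D$ of pairs $(D,y)$, where $y\in H$ and $D$ is conjugate to a subgroup of some $P_i(\Gamma)$ with $\Gamma\in\mathcal G$, such that the following hold for every stable pump $\pi$ and nonterminal $B$.*

*(a) There is $\Gamma\in\mathcal G$ such that any two spine nodes labelled $B$, with left vertices $p,p'$ and right vertices $q,q'$, satisfy $(p^{-1}p',q^{-1}q',c)\in\Gamma$ for some $c$.*

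*(b) If a side has off-spine nodes labelled $B$, there is $(D,y)\in\mathcal D$ such that their values lie in $Dy$, their initial vertices lie in one left coset of $C(D)$, and their terminal vertices lie in one left coset of $y^{-1}C(D)y$.*

*Proof.* (a) Cut $\pi=\alpha\beta$ at the highest spine node labelled $B$, and take $\Gamma=\Gamma(\beta\alpha)$. Let $\mu,\mu'$ be the pumps from that node down to the two given nodes. They are left factors of $\beta\alpha$, so they lie in $M(\beta\alpha)$ by (1). The required element is $[\mu]^{-1}[\mu']$.

(b) Consider the left side, and put $M=M(\pi)$. An *occurrence* is a pump $\mu\in M$ together with an off-spine node labelled $B$ on its left side. Let $T$ be the set of subtrees rooted at such nodes. Fix $t_0\in T$ and put
$$y=h(t_0),\qquad D=\langle h(t)h(t')^{-1}:t,t'\in T\rangle.$$
We make one such choice for each pair $(M,B)$, so only finitely many pairs $(D,y)$ arise. Clearly $h(T)\subseteq Dy$.

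Given an occurrence in $\mu$ and a tree $t\in T$, let $\mu_t$ be obtained by substituting $t$ at the chosen node. Exchanging the subtrees of two occurrences preserves the sum of the weights of the two pumps. Hence $\mu_t\in M$ by (1).

Let $p$ be the value of the left input preceding the chosen node. Then
$$[\mu_t][\mu_{t'}]^{-1}=\bigl(p\,h(t)h(t')^{-1}p^{-1},\ 1,\ c(t)-c(t')\bigr)\in\Gamma(\pi).$$
So $pDp^{-1}\le P_1(\Gamma(\pi))$, and $D$ is abelian. Moreover, the first coordinate is determined by the third, so it does not depend on the occurrence. All the elements $p$ therefore lie in one coset $p_0C(D)$. The corresponding terminal vertices lie in $p_0C(D)Dy=p_0C(D)y$, which is a left coset of $y^{-1}C(D)y$.

On the right side, the mirror-image argument gives an abelian group $D'$ with values in $yD'$ and terminal vertices in one left coset of $C(D')$. Take $D=yD'y^{-1}$. ∎

Consider the finitely many groups $P_i(\Gamma)$ and $D$ above. Let $Z$ be the normal closure of those whose centraliser has finite index in $H$. Each of them is finitely generated and has finitely many conjugates. Hence
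$$Z\text{ is finitely generated, and }C(Z)\text{ has finite index in }H.\tag{3}$$

Put $Q=H/Z$. Let $\bar d$ denote the word metric of $Q$, and also its pullback to $H$. Let $\mathcal K$ be the finite family consisting of those groups $U_i(\Gamma)$, $C(D)$ and $y^{-1}C(D)y$ that have infinite index in $H$.

**Proposition 5.** *There are an integer $\delta\ge1$ and a nondecreasing function $f:\mathbb N\to\mathbb N$ with the following property. For either side of any drawn stable pump, there is a union $\Theta$ of at most $3m$ left cosets of members of $\mathcal K$ such that:*

*(a) If an off-spine node on this side has an endpoint outside $\Theta$, then its endpoints are at $\bar d$-distance at most $\delta$.*

*(b) Suppose two spine nodes have the same label, and their vertices $p,p'$ on this side lie outside $\Theta$. If their vertices on the other side are at distance at most $R$ in $H$, then $\bar d(p,p')\le f(R)$.*

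*Proof.* By symmetry, consider the left side. For each nonterminal, Lemma 4 gives a coset of $U_1(\Gamma)$ containing the spine vertices, and two cosets containing the off-spine endpoints. Let $\Theta$ be the union of those cosets whose subgroups have infinite index.

In (a), $C(D)$ must have finite index, so $D\le Z$. It suffices to let $\delta$ bound the lengths of the finitely many elements $y$.

In (b), $U_1(\Gamma)$ must have finite index, so $P_1(\Gamma)\le Z$ by (2). For $(u,v,c)\in\Gamma$, the element $v$ then determines the image of $u$ in $Q$. There are finitely many $\Gamma$ and finitely many $v$ of length at most $R$. This gives $f(R)$. ∎

## 4. The quotient $Q$ is virtually free

### Gates

Let $(p_i)_{i\in\mathbb Z}$ be a path in the Cayley graph of $H$. Let $\sigma=(\sigma_{-2\delta},\dots,\sigma_{2\delta})$ be a sequence in $H$ with $\bar d(\sigma_s,\sigma_t)=|s-t|$.

A *pass* is a time $g$ such that $p_{g+t}=\sigma_t$ for all $|t|\le2\delta$. We call $\sigma$ a *gate* of the path if every time $i$ with $\bar d(p_i,\sigma_0)\le2\delta$ is within $2\delta$ of a pass. In other words, the path comes near $\sigma_0$ in $Q$ only while traversing $\sigma$ forwards. For a gate, $p_i=\sigma_s$ implies that $i-s$ is a pass.

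**Lemma 6.** *Suppose one side of a stable pump is drawn as a subpath of a path with a gate $\sigma$, and that $\sigma$ avoids the set $\Theta$ for this side. Let $g$ be a pass with $[g,g+1]$ in the subpath. Then some spine node has its time on this side in $[g-\delta,g]$.*

*Proof.* Put $\chi(\sigma_t)=1$ for $t>0$ and $\chi(\sigma_t)=0$ for $t\le0$. For an off-spine node $x$ with interval $[i,j]$, define $\omega(x)=\chi(p_j)-\chi(p_i)$ if both endpoints lie on $\sigma$, and $\omega(x)=0$ otherwise.

We claim that $\omega(x)$ is the number of passes in $[i,j)$. For leaves this follows from the definition of a gate. It remains to show that $\omega(x)=\omega(x')+\omega(x'')$ when $x$ has children $x',x''$.

These three nodes join three vertices in pairs. If $\omega$ vanishes on all three nodes, there is nothing to prove. Otherwise two of the vertices are $\sigma_s$ and $\sigma_t$ with $s\le0<t$, and $t-s\le\delta$ by Proposition 5(a). By the same proposition, the third vertex is within $\bar d$-distance $\delta$ of $\sigma_s$. It is therefore within $2\delta$ of $\sigma_0$, and so lies on $\sigma$. Additivity follows, and the claim is proved.

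Now let $x$ be the maximal off-spine node whose interval $[i,j]$ contains $[g,g+1]$. Since $\omega(x)\le1$, the time $g$ is the only pass in $[i,j)$, and $\omega(x)=1$. Thus $p_i=\sigma_s$ with $-\delta\le s\le0$. The first pass at or after $i$ is $i-s$, so $g=i-s$. Finally, $i$ is the time of a spine node. ∎

In the next lemma, words are drawn as paths starting at $1$, and diameters are measured in $H$.

**Lemma 7.** *Suppose $Q$ is not virtually free, and let $J\ge1$. There are words $\Lambda_1,\dots,\Lambda_J\in\mathrm{WP}(H)$, with vertex sets $S_j$ satisfying $\{1\}=S_0\subseteq S_1\subseteq\dots\subseteq S_J$, and sequences $\sigma^1,\dots,\sigma^J$, such that:*

*(i) $\sigma^j$ is a gate of every bi-infinite concatenation of the loops $\Lambda_i$, and is a subpath of $\Lambda_i$ for $i\ge j$.*

*(ii) $\bar d(\sigma^j,S_{j-1})>f(\operatorname{diam}S_{j-1})$.*

*(iii) No left coset of a member of $\mathcal K$ meets both $\sigma^j$ and $S_{j-1}$.*

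*Proof.* Since $Z$ is finitely generated, there is $\zeta$ such that every element of $Z$ is represented by a word whose path stays within $\bar d$-distance $\zeta$ of its start. Call these *$Z$-words*. Put $\lambda=\zeta+4\delta$.

By the bottleneck criterion, for every $R$ there is a geodesic in $Q$, through a vertex $o$, whose ends are joined by a path avoiding the $R$-ball about $o$. The geodesic and this path form a closed path $\mathcal C$. Taking $R$ large, choose $2J+1$ vertices on the geodesic, called *sites*, that are pairwise more than $2\lambda$ apart and within $R-2\delta$ of $o$. The path $\mathcal C$ meets the $2\delta$-ball about a site only in one traversal of a geodesic segment of length $4\delta$ centred there.

Translate $\mathcal C$ to start at $1$, and let $w$ be its label. Let $V\subseteq H$ be the vertex set of the path labelled $ww$.

*Construction.* Start with $\Lambda_0=\varepsilon$. Given $\Lambda_{j-1}$, choose $g\in H$ so that
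$$\bar d(gV,S_{j-1})>\max\{\lambda,f(\operatorname{diam}S_{j-1})\}$$
and no left coset of a member of $\mathcal K$ meets both $gV$ and $S_{j-1}$. The forbidden $g$ form a finite union of cosets of $Z$ and of conjugates of members of $\mathcal K$. All these subgroups have infinite index, so $g$ exists by Neumann's lemma.

Let $\mathcal C_j$ be the translate of $\mathcal C$ by $gZ$. Let $\gamma_j$ be a shortest path in $Q$ from the image of $S_{j-1}$ to $\mathcal C_j$. Say it runs from $a_j$ to $b_j$ and has label $u$. Write $w=w'w''$ so that $gw'$ maps to $b_j$. At a vertex $s$ of $\Lambda_{j-1}$ above $a_j$, insert the word
$$z\,u\,w''w'\,u^{-1}z'.$$
Here the $Z$-word $z$ is chosen so that $szu=gw'$ in $H$, and the $Z$-word $z'$ is chosen so that the whole insertion represents $1$. The result is $\Lambda_j$. Its new subpath labelled $w''w'$ lies in $gV$ and projects to one circuit of $\mathcal C_j$.

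*Choice of gates.* After all $J$ steps, choose on each $\mathcal C_j$ a site $o_j$ at distance greater than $\lambda$ from all $2J$ points $a_i,b_i$. This is possible because each of those points excludes at most one site. Let $\sigma^j$ be the segment of length $4\delta$ centred above $o_j$ in the subpath $w''w'$ inserted at step $j$. No later insertion is made on this segment.

Nothing else comes within $2\delta$ of $o_j$ in $Q$:

* The $Z$-words of step $i$ stay within $\zeta$ of $a_i$.
* Everything present before step $j$ lies in $S_{j-1}$, which is more than $\lambda$ from $\mathcal C_j$.
* For $i>j$, the circuit $\mathcal C_i$ is more than $\lambda$ from the image of $S_{i-1}$, which contains $o_j$.
* For $i\ge j$, the path $\gamma_i$ is a shortest path between two sets, one of which contains $o_j$. A vertex of $\gamma_i$ within $2\delta$ of $o_j$ would be within $2\delta$ of an end of $\gamma_i$. That end would then be within $4\delta$ of $o_j$, which is excluded.

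This proves (i). Conditions (ii) and (iii) follow from the choice of $g$. ∎

For $W\in\mathrm{WP}(H)$, the *periodic path* of $W$ is the path $\cdots WWW\cdots$ that is at $1$ at the start of each copy of $W$. We call these copies *periods*. Both sides of a pump from Lemma 2 can be drawn as subpaths of the periodic path.

**Proposition 8.** *The group $Q$ is virtually free.*

*Proof.* Suppose not. Put $\kappa=4m+1$ and apply Lemma 7 with $J=3\kappa$. Define $W_e=\Lambda_{e\kappa}$ for $e=1,2,3$, and put
$$N_2=16|W_3|,\qquad N_1=16\bigl(N_2|W_2|+|W_3|\bigr),\qquad W=W_1^{N_1}W_2^{N_2}W_3.$$
Call the displayed copies of $W_e$ *blocks of level $e$*. A time in the interior of such a block also has *level $e$*.

Take a stable pump for $W$ from Lemma 2. Passing to a power, assume $\max(a,b)\ge6$. Draw both sides on the periodic path. We treat the case $a\ge b$. In the other case, exchange the sides and read the spine upwards.

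The left side contains at least $a-1$ complete periods. The right side lies within $b+1$ consecutive periods. Let $\Theta$ be the set given by Proposition 5 for the left side.

*Step 1: each left block is matched to the same or a higher level.* Consider a block of level $e$ in a complete left period. It traverses the $\kappa$ gates $\sigma^j$ with $(e-1)\kappa<j\le e\kappa$. By Lemma 7(iii), each coset in $\Theta$ meets at most one of them. So at least $m+1$ of these gates avoid $\Theta$.

By Lemma 6, there are two spine nodes with the same label whose left times are interior to the block and whose left vertices lie on two different such gates. By Lemma 7(ii) and Proposition 5(b), their right vertices are more than $\operatorname{diam}S_{(e-1)\kappa}$ apart in $H$.

The two nodes therefore have different right times, and at least one has its right vertex outside $S_{(e-1)\kappa}$. Choose such a node and call it the *mark* of the block. The set $S_{(e-1)\kappa}$ contains $1$ and all vertices of blocks of level less than $e$. So the right time of the mark has level at least $e$.

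No three marks have the same right time. Otherwise, by monotonicity, both nodes found in the middle block would have that right time.

*Step 2: many periods are matched at all three levels.* For $e=1,2$, the right side has at most $(b+1)N_e/16$ times of level greater than $e$. Hence at most $(b+1)N_e/8$ left blocks of level $e$ have marks at such times. So there are at most $(b+1)/8$ left periods in which this happens for all $N_e$ blocks of level $e$.

Call a complete left period *good* if, for each $e=1,2,3$, it contains a block of level $e$ whose mark has a right time $\tau_e$ of level exactly $e$. We have shown that there are at least $a-1-(b+1)/4$ good periods.

*Step 3: the order is wrong.* In a good period we have $\tau_1>\tau_2>\tau_3$, because right times decrease down the spine. Within a single period, however, levels weakly increase with time. So $\tau_1,\tau_2,\tau_3$ lie in three different periods.

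Thus the index of the right period drops by at least $2$ during each good left period. Its total drop is at most $b$. Hence
$$2\Bigl(a-1-\frac{b+1}{4}\Bigr)\le b.$$
This gives $4a\le3b+5\le3a+5$, contradicting $a\ge6$. ∎

## 5. The rank bound and the proof of Theorem A

**Lemma 9.** *If an $n$-system accepts $\mathrm{WP}(\mathbb Z^r)$, then $r\le n+1$.*

*Proof.* Apply §§2–3 to $H=\mathbb Z^r$, written additively. For $\Gamma\in\mathcal G$, let $Y_\Gamma$ be the real span of $\{u-v:(u,v,c)\in\Gamma\}$. By Lemma 3, $u-v$ is determined by $c$, so $\dim Y_\Gamma\le n$. The space $Y_\Gamma$ contains $P_1(\Gamma)$ and $P_2(\Gamma)$.

Suppose $r\ge n+2$. Since $\mathcal G$ is finite, we can choose $v_1,v_2\in\mathbb Z^r$ spanning a plane $\Pi$ that meets every $Y_\Gamma$ only in $0$. Fix words $w_1,w_2,w_3$ representing $v_1$, $v_2$ and $-v_1-v_2$. Let
$$W=w_1^Nw_2^Nw_3^N,$$
which traces a large triangle. Draw a pump from Lemma 2 on the periodic path of $W$. After squaring the pump and using symmetry, assume that the left side contains a complete period. Below, $O(1)$ denotes a bound independent of $N$.

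The periodic path lies within $O(1)$ of $\Pi$. A vector within $O(1)$ of both $\Pi$ and some $Y_\Gamma$ has norm $O(1)$. Define the *offset* of a spine node to be its left vertex minus its right vertex. Lemma 4 now gives two facts:

* every off-spine node has value of norm $O(1)$;
* the offsets of two spine nodes with the same label differ by $O(1)$.

A subpath of the periodic path with displacement $O(1)$ has length within $O(1)$ of a multiple of $|W|$. So there is a constant $C\ge1$ such that the interval of every off-spine node has length within $C$ of a multiple of $|W|$. If some such interval had length greater than $C$, a minimal node with this property would have length in $(C,2C]$. This is impossible once $|W|>3C$.

Consequently, consecutive spine nodes have times differing by $O(1)$ on both sides. Their offsets also differ by $O(1)$. All offsets lie in a union of $m$ sets of diameter $O(1)$, so any two offsets differ by $O(1)$.

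Choose spine nodes $x,x'$ whose left times are within $O(1)$ of the beginning and the end of a block $w_1^N$. Let $\gamma$ be the subpath of the right side running forwards from the time of $x'$ to the time of $x$. Since the offset is constant up to $O(1)$, the path $\gamma$ stays within $O(1)$ of a line parallel to $v_1$, and its displacement is $-Nv_1+O(1)$.

For large $N$, the first property prevents $\gamma$ from containing a whole block $w_2^N$ or $w_3^N$, and allows it only $O(1)$ letters from such blocks. Its displacement is therefore $tv_1+O(1)$ with $t\ge0$. This is a contradiction. ∎

**Proof of Theorem A.** The implication (3)⇒(1) follows from [EO], since $F_k\times\mathbb Z^l$ embeds in $F_2\times\mathbb Z^n$. For (1)⇒(2), keep the free coordinate on the stack as a reduced word, and take $\Omega=\{0\}$.

Assume (2). By statement (3) of §3, the subgroup $H_0=C(Z)$ has finite index in $H$, and $Z_0=Z\cap H_0$ is finitely generated and central in $H_0$. The group $H_0/Z_0$ has finite index in $Q$. By Proposition 8, it has a finite-index free subgroup $F_k$. A central extension of a free group splits, so the preimage of $F_k$ in $H_0$ is isomorphic to $F_k\times Z_0$. Thus $H$ is virtually $F_k\times\mathbb Z^l$ for some $l$.

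If $H$ is finite, we are done. Otherwise we may assume $k\ge1$, by rewriting $\mathbb Z^l$ as $F_1\times\mathbb Z^{l-1}$ if necessary. Then $H$ contains $\mathbb Z^{l+1}$, whose word problem is accepted by an $n$-system by §2. Lemma 9 gives $l\le n$. ∎

**Proof of Corollary B.** Let $G$ be such a group, and suppose a $G$-automaton accepts $\mathrm{WP}(H)$. Its labels generate a finitely generated subgroup of $G$. A finite-index subgroup of that group lies in a subgroup $F\times A\le G$, with $F$ free, $A$ abelian, and both finitely generated. By the finite-index property, $\mathrm{WP}(H)$ is accepted over a subgroup $F\times\mathbb Z^n\le G$.

If $F$ is non-abelian, Theorem A shows that $H$ virtually embeds in $F\times\mathbb Z^n$.

Otherwise the register is some $\mathbb Z^s$. Adding loops for the generators of $F_2$ and their inverses at every state gives an $(F_2\times\mathbb Z^s)$-automaton for $\mathrm{WP}(F_2\times H)$. So $F_2\times H$ has a finite-index subgroup $K\cong F_k\times\mathbb Z^l$ with $l\le s$. The subgroup $K\cap H$ centralises the non-abelian group $K\cap F_2$, and therefore lies in the factor $\mathbb Z^l$. Hence $H$ virtually embeds in $\mathbb Z^s$. ∎

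The last paragraph derives the theorem of [EKO] from Theorem A.

## 6. Nilpotent registers

The plan is to store the whole input unambiguously in $\mathbf H^3$, and then to test it with a Diophantine equation. Simulating Diophantine equations in nilpotent groups is a known technique [R, KLZ].

Write $\mathbf H=\mathbb Z^3$ with the product
$$(p,q,r)(p',q',r')=(p+p',\ q+q',\ r+r'+pq').$$
Put $a=(1,0,0)$, $b=(0,1,0)$ and $z=(0,0,1)$. Then
$$a^pb^q=(p,q,pq),\qquad\text{and}\qquad g\,a^{-p}b^{-q}z^{-r}=1\iff g=(p,q,r).\tag{4}$$

Take letters $x_1,x_2,x_3$, with subscripts read modulo $3$. For a word $w$, let $|w|_i$ be the number of occurrences of $x_i$. Let $I_i(w)$ be the number of pairs of positions with $x_{i+1}$ in the earlier position and $x_i$ in the later one. Then
$$\Phi(w)=\bigl((|w|_{i+1},\,|w|_i,\,I_i(w))\bigr)_{i=1,2,3}$$
defines a morphism to $\mathbf H^3$, with coordinates in $\mathbb N^9$.

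For a sequence $v=(v_1,\dots,v_s)$ of positive integers, put $w(v)=x_1^{v_1}x_2^{v_2}\cdots x_s^{v_s}$. Call $v$ *steep* if $v_j>(1+v_{j+1}+\dots+v_s)^3$ for all $j$.

The next lemma is a version of the construction, due to Lejeune, Rigo and Rosenfeld [LRR], of words that are alone in their $2$-binomial equivalence class. We include a proof.

**Lemma 10.** *Let $v$ be steep and $w=w(v)$. If $|w'|_i=|w|_i$ and $I_i(w')\le I_i(w)$ for $i=1,2,3$, then $w'=w$.*

*Proof.* We use induction on $s$. The case $s\le1$ is clear. For $s\ge2$, write $w=x_1^{v_1}u$ and put
$$t=v_3+\dots+v_s,\qquad N=|u|_1\le t,\qquad Y=|w|_2>(1+t)^3.$$
Then $I_1(w)\le YN$ and $I_2(w)\le t^2$.

Suppose some $x_3$ in $w'$ precedes one of the first $v_1$ occurrences of $x_1$. This $x_3$ is followed by at least $N+1$ letters $x_1$. It is followed by at most $t^2$ letters $x_2$, so it is preceded by at least $Y-t^2$ of them. Hence
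$$I_1(w')\ge(Y-t^2)(N+1)>YN,$$
a contradiction. So the first $v_1$ occurrences of $x_1$ in $w'$ precede every $x_3$.

Delete these occurrences to obtain $u'$, and compare the deletions $w\to u$ and $w'\to u'$. Both leave $I_2$ unchanged, and both reduce $I_3$ by $v_1|w|_3$. The first leaves $I_1$ unchanged, while the second reduces it by some $e\ge0$. By induction, after cyclically renaming the letters, $u'=u$.

Then $I_1(w')=I_1(w)+e$, which forces $e=0$. So the deleted letters also precede every $x_2$, and $w'=x_1^{v_1}u=w$. ∎

**Proof of Theorem C.** Every language accepted by an $\mathbf H^d$-automaton is recursively enumerable, since we can enumerate paths and compute their labels.

Conversely, let $L\subseteq\{1,\dots,k\}^*$ be recursively enumerable. Say that a sequence $v$ of $s$ positive integers *codes* the word $i_1\cdots i_s$ if $v_j\equiv i_j\pmod k$ for all $j$. Every word has a steep code, chosen from right to left. The set
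$$\mathcal R=\{\Phi(w(v)):v\text{ is a steep code of a word in }L\}\subseteq\mathbb N^9$$
is recursively enumerable. The automaton works in two phases.

*Phase 1.* On reading its $j$th input letter $i_j$, the automaton multiplies the first three factors of the register by $\Phi(x_j)^{i_j}$. It may then traverse an $\varepsilon$-loop labelled $\Phi(x_j)^k$ any number of times. Only $j$ modulo $3$ needs to be remembered. At the end, these factors hold $\Phi(w(v'))$, where $v'$ can be any code of the input.

*Phase 2.* Using only $\varepsilon$-edges, the automaton tests whether this element lies in $\mathcal R$.

Start with the universal equation for subsets of $\mathbb N^9$. Treat its parameter as a variable fixed by a linear equation, and introduce variables for intermediate products. Membership in $\mathcal R$ becomes solvability over $\mathbb N$ of a system of integer linear equations and equations $r=pq$, with nine distinguished variables for the coordinates. The number of equations does not depend on $L$.

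By (4), each equation $r=pq$ can be replaced by
$$a^{p_1}b^{q_1}a^{-p_2}b^{-q_2}z^{-r_2}=1,\qquad p_1=p,\quad q_1=q,\quad r_2=r,$$
where the five subscripted variables are new. Also by (4), the content $g$ of each of the first three factors is compared with its three distinguished variables by the equation $g\,a^{-p}b^{-q}z^{-r}=1$. These group equations involve pairwise disjoint sets of variables. We can therefore order all the variables consistently with their order in each group equation.

The automaton passes through one state for each variable, in this order. Each such state has a loop, and the number of traversals of the loop is the value of the variable. The three comparison equations are evaluated in the first three factors. Every other equation is evaluated in its own new factor $\mathbf H$. A linear equation is evaluated in $\langle a\rangle\cong\mathbb Z$, with its constant term supplied on the final edge.

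The register ends at the identity exactly when all the equations hold. The total number $d$ of factors does not depend on $L$.

*Correctness.* A word of $L$ is accepted by choosing a steep code in Phase 1. Conversely, suppose an input is accepted using a code $v'$. Then $\Phi(w(v'))=\Phi(w(v))$ for a steep code $v$ of some word in $L$. Lemma 10 gives $w(v')=w(v)$, and so $v'=v$. The input is therefore that word of $L$. ∎

## References

[A] Y. Antolín, On Cayley graphs of virtually free groups, *Groups Complex. Cryptol.* 3 (2011), 301–327.

[D] M. J. Dunwoody, The accessibility of finitely presented groups, *Invent. Math.* 81 (1985), 449–457.

[EKO] M. Elder, M. Kambites, G. Ostheimer, On groups and counter automata, *Internat. J. Algebra Comput.* 18 (2008), 1345–1364; arXiv:math/0611188.

[EO] G. Z. Elston, G. Ostheimer, On groups whose word problem is solved by a counter automaton, *Theoret. Comput. Sci.* 320 (2004), 175–185.

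[HOT] D. F. Holt, M. D. Owens, R. M. Thomas, Groups and semigroups with a one-counter word problem, *J. Aust. Math. Soc.* 85 (2008).

[K] M. Kambites, Word problems recognisable by deterministic blind monoid automata, *Theoret. Comput. Sci.* 362 (2006); arXiv:math/0506137.

[KLZ] D. König, M. Lohrey, G. Zetzsche, Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups, *Contemp. Math.* 677 (2016); arXiv:1507.05145.

[LRR] M. Lejeune, M. Rigo, M. Rosenfeld, On the binomial equivalence classes of finite words, arXiv:2001.11732.

[Man] J. F. Manning, Geometry of pseudocharacters, *Geom. Topol.* 9 (2005), 1147–1185.

[Mat] Yu. V. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[MiS] V. Mitrana, R. Stiebe, Extended finite automata over groups, *Discrete Appl. Math.* 108 (2001), 287–300.

[MS] D. E. Muller, P. E. Schupp, Groups, the theory of ends, and context-free languages, *J. Comput. System Sci.* 26 (1983), 295–310.

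[N] B. H. Neumann, Groups covered by permutable subsets, *J. London Math. Soc.* 29 (1954), 236–248.

[P] R. J. Parikh, On context-free languages, *J. ACM* 13 (1966), 570–581.

[R] V. Roman'kov, On the occurrence problem for rational subsets of a group, in *Combinatorial and Computational Methods in Mathematics* (1999), 76–81.

[RT] G. A. Rino Nesin, R. M. Thomas, Groups whose word problem is a Petri net language, in *Descriptional Complexity of Formal Systems* (2015).

[Y] T. Yuyama, More on groups and counter automata, arXiv:2210.16879.
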